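# A short proof of the vanishing theorem for BPS invariants of cDV singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Garderen proved that the motivic BPS invariants of a noncommutative crepant resolution of a compound Du Val singularity vanish unless the primitive part of the dimension vector is a restricted root. We prove this from three elementary lemmas. The proof uses no derived categories, tilting theory or computer calculation, and it treats all Dynkin types at once.

## 1. The theorem

We work over $\mathbb C$. Modules are finite-dimensional right modules unless stated otherwise. A *brick* is a module whose endomorphism ring is $\mathbb C$.

Let $(R,\mathfrak m)$ be a complete local compound Du Val (cDV) singularity, with $t\in\mathfrak m$ such that $S=R/(t)$ is Du Val of type $\Delta$. Let $I$ be the vertex set of the affine diagram $\Delta_{\rm aff}$, and $0\in I$ the extending vertex. Let $\Pi$ be the completed preprojective algebra of $\Delta_{\rm aff}$. It has an idempotent $e_i$ for each vertex, opposite arrows $a,a^*$ for each edge, and the relation $\sum_a[a,a^*]=0$. By the McKay correspondence, $\Pi$ is the noncommutative crepant resolution (NCCR) of $S$. In particular, it is a module-finite $S$-algebra.

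By definition, an NCCR $\Lambda$ of $R$ has *Dynkin type* $(\Delta_{\rm aff},J)$, where $J\subsetneq I$, if it is given with an isomorphism
$$\Lambda/t\Lambda\cong e\Pi e,\qquad e=\sum_{i\in K}e_i,\quad K=I\setminus J .$$
The simple $\Lambda$-modules are then indexed by $K$, so dimension vectors lie in $\mathbb N^K$.

Let $\pi:\mathbb Z^I\to\mathbb Z^K$ be the coordinate projection. A *restricted root* is a nonzero vector $\pi(\alpha)$, where $\alpha$ is a real or imaginary root of $\Delta_{\rm aff}$. An integer vector is *primitive* if its coordinates have greatest common divisor $1$.

Suppose that $\Lambda$ is the completed Jacobi algebra of a symmetric quiver with potential $(Q,W)$. Then $Q_0=K$, and $\Lambda$-modules are the nilpotent representations of $(Q,W)$. Let $\Omega(v)$, for $0\neq v\in\mathbb N^K$, be their motivic BPS invariants.

**Theorem** (van Garderen [vG22, Theorem 4.6]). *If $v/\gcd(v)$ is not a restricted root, then $\Omega(v)=0$.*

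The singularity need not be isolated, and $J$ may contain the extending vertex.

### Previous work

The proof in [vG22] has three main inputs.

1. Semistable modules are described by two-term silting complexes and their Bongartz completions. This is done in [vG21], building on work of Asai, Brüstle–Smith–Treffinger, Yurikusa and Kimura.
2. The silting fan of $\Lambda$ is identified with the arrangement of restricted roots [vG21]. This rests on the tilting theory of $e\Pi e$ developed by Iyama and Wemyss [IW].
3. A divisibility property of restricted roots is checked type by type, with a computer for $E_6,E_7,E_8$ [vG22, Proposition 3.3 and Appendix A].

For Gopakumar–Vafa invariants of isolated singularities, the vanishing is due to Nabijou and Wemyss [NW].

Another possible route goes through the classification of bricks. Hara and Wemyss [HW] show that bricks over contraction algebras, and over contracted preprojective algebras of finite type, have primitive restricted roots as dimension vectors. They deduce this from a classification of objects up to mutation functors. Shimpi [Sh] proves the affine analogue, for flopping contractions and partial resolutions of Kleinian singularities, by classifying intermediate t-structures. Both extend a result of Crawley-Boevey [CB, Lemma 1] about $\Pi$ itself.

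### What is new

The new contribution is the proof. Its key observation is that the representation theory of $e\Pi e$ need not be developed at all, because *a smallest extension of a brick from $e\Pi e$ to $\Pi$ is again a brick*. Over $\Pi$, a dimension count then produces a root. This replaces inputs 1 and 2 and needs none of the classifications above. Input 3 is replaced by a uniform argument that chooses a suitable base of the root system.

The individual devices are classical and are credited where they appear. The companion vanishing statements of [vG22] are recovered in §4. Its symmetry results are a separate matter and are not treated here.

## 2. Standard facts

Beyond the setup above, the proof uses only the general wall-crossing formula and textbook facts about roots.

**BPS invariants.** Let $\theta:\mathbb Z^K\to\mathbb R$ be additive, and write $\theta(M)=\theta(\underline{\dim}\,M)$. A module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(M')\le 0$ for all submodules $M'$. Let $\mathfrak N^\theta_v$ be the stack of nilpotent $\theta$-semistable representations of $(Q,W)$ of dimension vector $v$. For any symmetric quiver with potential and any $\theta$,
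$$
\operatorname{Sym}\Bigg(\sum_{v\ne0,\ \theta(v)=0}\frac{\Omega(v)}{\mathbb L^{1/2}-\mathbb L^{-1/2}}\,z^v\Bigg)
=1+\sum_{v\neq0,\ \theta(v)=0}[\mathfrak N^\theta_v]_{\rm vir}\,z^v. \tag{1}
$$
For $\theta=0$ this is the definition of $\Omega$. For general $\theta$ it is the Harder–Narasimhan wall-crossing formula of Reineke and Kontsevich–Soibelman [Re, KS], with the integral identity proved in [Lê]. The same formula is the starting point of [vG22, §1.1].

The empty stack has virtual motive $0$, and the plethystic exponential satisfies $\operatorname{Sym}(f)=1$ only for $f=0$. So (1) has the following consequence, which is all we need.

> **(B)** If $\Omega(v)\neq0$ and $\theta(v)=0$, then there is a nonzero $\theta$-semistable $\Lambda$-module.

**Roots** [Kac, Lemma 3.7, Proposition 5.10, §§6.3–6.4]. The simple roots $\alpha_i$ are the standard basis of $\mathbb Z^I$. Put
$$q(n)=\sum_{i\in I}n_i^2-\sum_{\text{edges } ij}n_in_j .$$

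- **(R1)** The roots are the nonzero $n\in\mathbb Z^I$ with $q(n)\le1$.
- **(R2)** Let $\Phi\subset\mathbb Z^{I\setminus\{0\}}$ be the finite root system of $\Delta$, and $\delta$ the minimal positive imaginary root. All coordinates of $\delta$ are positive, $\delta_0=1$, and $\delta-\alpha_0\in\Phi$. The roots are the nonzero vectors $\rho+k\delta$ with $\rho\in\Phi\cup\{0\}$ and $k\in\mathbb Z$.
- **(R3)** In either the finite or the affine system, call a Weyl group translate $B$ of the set of simple roots a *base*. It is a $\mathbb Z$-basis of the root lattice. Every root is, up to sign, *$B$-positive*, meaning a nonnegative combination of $B$. Reflecting $B$ in an element $b\in B$ changes the set of $B$-positive roots only by replacing $b$ with $-b$.

## 3. The proof

**Lemma 1.** *For every brick $M$ over $e\Pi e$ there is a brick $N$ over $\Pi$ with $Ne\cong M$.*

*Proof.* There is a $\Pi$-module $N$ with $Ne\cong M$, namely $M\otimes_{e\Pi e}e\Pi$. It is finite-dimensional because $e\Pi$ is finitely generated over $S$, hence over $e\Pi e$. Among all such $N$, choose one of least dimension.

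An endomorphism $f$ of $N$ acts on the brick $Ne$ by a scalar $c$. The submodule $N'=\ker(f-c)$ contains $Ne$, so $N'e=Ne\cong M$. By minimality $N'=N$, that is, $f=c$. ∎

The module $N$ is the intermediate extension of $M$, in the sense going back to Beilinson–Bernstein–Deligne; see [CBS]. Related lifts to preprojective algebras are used in [CGGS].

The next lemma is due to Crawley-Boevey [CB]. We include the standard isotropy proof.

**Lemma 2.** *The dimension vector of a brick $N$ over $\Pi$ is a root.*

*Proof.* Put $N_i=Ne_i$ and $n_i=\dim N_i$. Orient the edges of $\Delta_{\rm aff}$ by the arrows $a$, and set
$$V=\bigoplus_{a:i\to j}\operatorname{Hom}(N_i,N_j)\oplus \operatorname{Hom}(N_j,N_i).$$
Regard all these maps as linear operators on $N$. The space $V$ has the symplectic form
$$\omega\big((x,y),(x',y')\big)=\sum_a\operatorname{tr}(x_ay'_a-y_ax'_a).$$
The arrows $a,a^*$ act on $N$ by a point $(x_a,y_a)_a\in V$ with $\sum_a[x_a,y_a]=0$. The linear map
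$$D:\bigoplus_i\operatorname{End}(N_i)\to V,\qquad Df=\big([f,x_a],[f,y_a]\big)_a$$
has kernel $\operatorname{End}_\Pi(N)=\mathbb C$. By cyclicity of the trace and the Jacobi identity,
$$\omega(Df,Dg)=\sum_a\operatorname{tr}\Big(f\big([x_a,[g,y_a]]-[y_a,[g,x_a]]\big)\Big)=\operatorname{tr}\Big(f\Big[g,\sum_a[x_a,y_a]\Big]\Big)=0 .$$
So the image of $D$ is isotropic, and
$$\sum_i n_i^2-1=\operatorname{rank}D\le\tfrac12\dim V=\sum_{a:i\to j}n_in_j .$$
Thus $q(n)\le1$, and $n$ is a root by (R1). ∎

The last lemma uses the classical construction of a base from a lexicographic order; compare [Bou, VI, §1.7]. For bases of restricted root systems in finite type, see [BG, §2].

**Lemma 3.** *If $\gamma\in\mathbb Z^K$ is primitive and some multiple of $\gamma$ is a restricted root, then $\gamma$ is a restricted root.*

*Proof.* Let $\alpha$ be a root with $0\ne\pi(\alpha)\in\mathbb Z\gamma$. Extend $\pi$ to $\mathbb R^I$ and put
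$$U=\ker\pi=\operatorname{span}(\alpha_j:j\in J),\qquad U'=U\oplus\mathbb R\alpha=\pi^{-1}(\mathbb R\gamma).$$

*Suppose first that $\delta\notin U'$.* Choose an ordered basis of $\mathbb R^I$ that begins with the $\alpha_j$ for $j\in J$, continues with $\alpha$, and ends with $\delta$. Write $x\succ0$ or $x\prec0$ according to the sign of the last nonzero coordinate of $x$ in this basis.

By (R2), each positive root has the form $\rho+k\delta$ with $k\geq 0$ and $\rho$ in a finite set. For large $k$ it is $\succ0$. So only finitely many positive roots are $\prec0$. Choose a base $B$ with as few $B$-positive roots $\prec0$ as possible. Then every $b\in B$ is $\succ0$, since otherwise reflection in $b$ would lower that number, by (R3).

Last nonzero coordinates cannot cancel in a sum of vectors $\succ0$. Hence, if a $B$-positive root lies in $U$, so does every element of $B$ occurring in it. The same holds for $U'$. Since $U$ and $U'$ are spanned by roots, they are spanned by subsets of $B$, say $B_0$ and $B_0\sqcup\{b\}$.

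Any integral lift of $\gamma$ lies in $U'$. As $B$ is a $\mathbb Z$-basis, the lift is an integer combination of $B_0\sqcup\{b\}$. Applying $\pi$ gives $\gamma\in\mathbb Z\pi(b)$. Since $\gamma$ is primitive, $\gamma=\pi(\pm b)$.

*Now suppose that $\delta\in U'$,* so that $\pi(\delta)$ is a nonzero integer multiple of $\gamma$. If $0\notin J$, then $\delta_0=1$ gives $\gamma=\pi(\pm\delta)$. If $0\in J$, apply the argument above to the finite root system $\Phi$, the subset $J\setminus\{0\}$ and the root $\alpha=\delta-\alpha_0$. No condition on the last basis vector is needed there, because $\Phi$ is finite. ∎

**Proof of the Theorem.** Suppose that $\Omega(v)\ne0$, and put $\gamma=v/\gcd(v)$. The group $\mathbb Z^K/\mathbb Z\gamma$ is free of finite rank, so it embeds in $\mathbb R$. We may therefore choose $\theta:\mathbb Z^K\to\mathbb R$ with kernel exactly $\mathbb Z\gamma$. By (B) there is a nonzero $\theta$-semistable $\Lambda$-module. Let $M$ be one of least dimension. Then $\underline{\dim}\,M\in\mathbb Z\gamma$.

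The image of an endomorphism of $M$ is both a submodule and a quotient of $M$. So $\theta$ vanishes on it, and it is semistable. By minimality it is $0$ or $M$. Subtracting an eigenvalue shows that every endomorphism is a scalar, so $M$ is a brick.

In particular, the central element $t$ acts on $M$ by a scalar. This scalar is $0$, because $t-c$ is a unit of $R$ for $c\neq0$. (This standard reduction also appears in [vG21, §2.1].) Thus $M$ is a brick over $\Lambda/t\Lambda\cong e\Pi e$.

By Lemma 1, $M\cong Ne$ for a brick $N$ over $\Pi$. By Lemma 2, the nonzero vector $\underline{\dim}\,M=\pi(\underline{\dim}\,N)$ is a restricted root. It is a multiple of $\gamma$, so $\gamma$ is a restricted root by Lemma 3. ∎

**Remark.** The proof uses no homological property of $\Lambda$. It needs only a central element $t$ in the Jacobson radical with $\Lambda/t\Lambda\cong e\Pi e$.

## 4. The companion vanishing statements

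The following two deductions are essentially van Garderen's. We include them to show that they also need no tilting theory.

Let $\Omega^{\rm glob}$ denote the BPS invariants of all representations of $(Q,W)$, nilpotent or not. They satisfy (1) with the nilpotency condition dropped.

**Corollary 4** ([vG22, Theorem 4.9]). *Suppose that $W$ is homogeneous for some positive integer weights on the arrows. If $\gamma=v/\gcd(v)$ is not a restricted root, then $\Omega^{\rm glob}(v)=0$.*

*Proof.* Take $\theta$ with kernel $\mathbb Z\gamma$. The proof above shows that there is no nonzero nilpotent $\theta$-semistable representation.

If $\Omega^{\rm glob}(v)\neq0$, there is a $\theta$-semistable representation of some nonzero dimension vector $u\in\mathbb Z\gamma$. Semistability in dimension $u$ depends only on the signs of $\theta$ on finitely many vectors. So, for this $u$, we may replace $\theta$ by an integral form vanishing on $\gamma$.

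By King [Ki], the moduli space of semistable representations of dimension $u$ is projective over the affine moduli space $X$ of semisimple ones. Its image in $X$ is therefore closed and nonempty. Rescaling the arrows according to their weights preserves the relations and the subrepresentations, so it preserves this image. It also contracts $X$ to the point where all arrows act by zero. The image therefore contains that point. This gives a nilpotent semistable representation of dimension $u$, a contradiction. ∎

**Corollary 5.** *Suppose that $0\notin J$. Write $v=\beta+\chi\pi(\delta)$ with $\beta\in\mathbb Z^{K\setminus\{0\}}$, and let $d=\gcd(\chi,\beta)$. If $\beta\neq0$ and $\beta/d\notin\pi(\Phi)$, then $\Omega(v)=0$.*

*Proof.* Since $\delta_0=1$, we have $d=\gcd(v)$. If $\Omega(v)\neq0$, the Theorem and (R2) give $v/d=\pi(\rho+k\delta)$ with $\rho\in\Phi\cup\{0\}$. Comparing coordinates at $0$ gives $k=\chi/d$. Hence $\beta/d=\pi(\rho)$, contrary to the hypothesis. ∎

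For the standard NCCR of a crepant resolution, $\beta$ is the curve class and $\chi$ the Euler characteristic, and Corollary 5 is [vG22, Theorem 4.10]. The case $\chi=1$ is the one used there for Gopakumar–Vafa invariants.

## References

- **[BG]** J. Brundan, S. M. Goodwin, *Good grading polytopes*, arXiv:math/0510205.
- **[Bou]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI.
- **[CB]** W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).
- **[CBS]** W. Crawley-Boevey, J. Sauter, *On quiver Grassmannians and orbit closures for representation-finite algebras*, arXiv:1509.03460.
- **[CGGS]** A. Craw, S. Gammelgaard, Á. Gyenge, B. Szendrői, *Punctual Hilbert schemes for Kleinian singularities as quiver varieties*, Algebr. Geom. 8 (2021).
- **[HW]** W. Hara, M. Wemyss, *Spherical objects in dimensions two and three*, arXiv:2205.11552.
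- **[IW]** O. Iyama, M. Wemyss, *Tits cone intersections and applications*, memoir.
- **[Kac]** V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- **[Ki]** A. D. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).
- **[KS]** M. Kontsevich, Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.
- **[Lê]** Lê Quy Thuong, *Proofs of the integral identity conjecture over algebraically closed fields*, Duke Math. J. 164 (2015).
- **[NW]** N. Nabijou, M. Wemyss, *GV and GW invariants via the enhanced movable cone*, Moduli (2024).
- **[Re]** M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
- **[Sh]** P. Shimpi, *Torsion pairs and 3-fold flops*, arXiv:2502.05146.
- **[vG21]** O. van Garderen, *Stability over cDV singularities and other complete local rings*, arXiv:2107.07758.
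- **[vG22]** O. van Garderen, *Vanishing and symmetries of BPS invariants for cDV singularities*, arXiv:2207.13540.
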